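\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\Omm}{\Omega^M}
\newcommand{\clOmm}{\overline{\Omega}{}^M}
\newcommand{\bdym}{\partial_M}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eR}{\overline{\mathbf{R}}}
\newcommand{\Np}{N^{1,p}}
\newcommand{\bCp}{\overline{C}_p}
\newcommand{\K}{\mathcal{K}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\uP}{\overline{P}}
\newcommand{\lP}{\underline{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\setm}{\setminus}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{A short proof of resolutivity for $p$-harmonic functions\\
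with respect to the Mazurkiewicz boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract.}
Bj\"orn, Bj\"orn and Shanmugalingam showed that quasicontinuous Sobolev
functions are resolutive on the Mazurkiewicz boundary, and that their Perron
and Sobolev solutions agree. We give a simpler proof under the same
hypotheses. The convergence theorems for obstacle problems, on which the
earlier proofs rest, are replaced by the observation that the infimum of a
minimizing sequence can itself serve as an obstacle. We need neither the
quasicontinuity of the Sobolev solution up to the boundary nor the
$p$-harmonicity of Perron solutions.}

\bigskip
\noindent{\small \emph{Key words and phrases}:
capacity, Dirichlet problem, Mazurkiewicz distance, metric space,
minimizing sequence, obstacle problem, Perron method,
$p$-harmonic function, resolutive.}

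\section{Introduction}

A harmonic function on a slit disc may well have different limits on the two
sides of the slit. The Mazurkiewicz boundary $\bdym\Om$ of a domain $\Om$
keeps such sides apart. If the data $f$ on this boundary come from a Sobolev
function, then the Dirichlet problem for $p$-harmonic functions can be
approached in two ways. Minimizing the $p$-energy gives the Sobolev solution
$Hf$, while superharmonic majorants and subharmonic minorants give the upper
and lower Perron solutions $\uP f$ and $\lP f$.

The main theorem of Bj\"orn--Bj\"orn--Shanmugalingam~\cite[Theorem~7.4]{BBSdir}
says that these three functions coincide when $\Om$ is finitely connected at
the boundary and $f$ is quasicontinuous on the Mazurkiewicz closure. The
purpose of this note is to give a simpler proof of that result, which is
restated in full as Theorem~\ref{thm-main} below.

In $\R^n$, the resolutivity of continuous data for all $p$ goes back to
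Kilpel\"ainen~\cite{Kilp}; see also
Heinonen--Kilpel\"ainen--Martio~\cite{HKM}. Sobolev data on the ordinary
boundary of a domain in a metric space were treated by
Bj\"orn--Bj\"orn--Shanmugalingam~\cite[Theorem~5.1]{BBS2}. Their method was
refined in \cite{BBSdir}, and has since been adapted to prime ends by
Estep--Shanmugalingam~\cite{ES}, to unbounded sets by Hansevi~\cite{Hansevi}
and to equations of divergence type by Bj\"orn--Bj\"orn--Mwasa~\cite{BBM}.
For arbitrary compactifications, see Bj\"orn--Bj\"orn--Sj\"odin~\cite{BBSj}.

That method first shows that $Hf$ is quasicontinuous up to the boundary,
which for $\bdym\Om$ takes up Section~5 of \cite{BBSdir}. Next, $Hf$ is raised
on the exceptional sets, and the raised functions are used as obstacles. A
convergence theorem for obstacle problems shows that the solutions decrease
quasieverywhere to $Hf$, and a convergence theorem for Dirichlet problems
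handles data which are not bounded from below; see
\cite[Proposition~7.6]{BBSdir}, \cite[Proposition~10.18 and
Corollary~10.20]{BBbook} and \cite[Theorem~3.2]{Hansevi}. Finally, the theorem
that Perron solutions are $p$-harmonic removes the exceptional set in $\Om$.

We keep from \cite{BBS2} and \cite{BBSdir} the idea of raising the data by a
series of capacitary test functions and then solving an obstacle problem. The
main change is that no convergence of the solutions has to be proved. Suppose
that $\{u_j\}_{j=1}^\infty$ is a minimizing sequence for the Dirichlet
problem. Imposing the obstacle $\inf_j u_j$ excludes none of the $u_j$, and so
does not raise the minimal energy. By uniqueness, the solution of this
obstacle problem is $Hf$. Hence $\inf_j u_j\le Hf$ a.e., and the Perron method
needs only such a one-sided bound.

Since this argument requires no monotonicity, we are free to replace $Hf$ by
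functions which equal $f$ near the boundary, so the boundary behaviour of $Hf$
never enters. Unbounded data are truncated within the same sequence. Lastly,
we leave out the obstacle in a ball, and Harnack's inequality then gives the
bound at its centre. Apart from basic properties of the space and of its
Sobolev functions, we quote three textbook results: the solvability of the
obstacle problem, the interior regularity of minimizers, and the density of
compactly supported functions in $\Np_0(\Om)$. No result from \cite{BBSdir} is
used.

Sections~\ref{sect-prelim} and~\ref{sect-dM} fix the setting.
Section~\ref{sect-harm} recalls the obstacle problem and contains the lemma on
minimizing sequences. The theorem is stated and proved in
Section~\ref{sect-Perron}.

\section{Notation and preliminaries}
\label{sect-prelim}

\emph{Throughout, $1<p<\infty$, and $X=(X,d,\mu)$ is a complete metric space
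with a complete Borel measure $\mu$ which is positive and finite on balls, is
doubling, and supports a $p$-Poincar\'e inequality.}

\medskip

Such a space is proper and locally connected. This and the other facts in the
present section can be found in Bj\"orn--Bj\"orn~\cite{BBbook}. We write
$\eR=[-\infty,\infty]$.

Let $V\subset X$ be open. A Borel function $g\ge0$ is an \emph{upper gradient}
of $u:V\to\eR$ if $|u(x)-u(y)|\le\int_\gamma g\,ds$ whenever $\gamma$ is a
nonconstant rectifiable curve in $V$ with endpoints $x$ and $y$; the left-hand
side is read as $\infty$ if one of its terms is infinite. The \emph{Newtonian
space} $\Np(V)$ consists of those $u\in L^p(V)$ which have an upper gradient
in $L^p(V)$. Each such $u$ has a minimal $p$-weak upper gradient $g_u$, and
\[
  \|u\|_{\Np(V)}^p=\int_V (|u|^p+g_u^p)\,d\mu.
\]
The \emph{capacity} $C_p(E)$ of $E\subset X$ is the infimum of
$\|u\|_{\Np(X)}^p$ over all $u\in\Np(X)$ with $u\ge1$ on $E$. When functions
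agreeing outside a set of capacity zero are identified, $\Np(V)$ becomes a
Banach space and a lattice, and sums of Newtonian functions are understood in
this space. We have $g_{u\pm v}\le g_u+g_v$ a.e., and $g_u=g_v$ a.e.\ on
$\{u=v\}$.

The subspace $\Np_0(V)$ consists of the functions whose zero extensions belong
to $\Np(X)$. In $\R^n$, the following fact is usually taken as the definition
of the corresponding Sobolev space.

\begin{thm}[{Shanmugalingam~\cite{Sh}; see also \cite[Chapter~5]{BBbook}}]
\label{thm-dense}
Lipschitz functions with compact support in $V$ are dense in $\Np_0(V)$.
\end{thm}

\section{The Mazurkiewicz distance and the capacity $\bCp(\,\cdot\,;\Omm)$}
\label{sect-dM}

\emph{From now on, $\Om\subset X$ is a bounded domain which is finitely
connected at the boundary and satisfies $C_p(X\setm\Om)>0$. The norm in
$L^p(\Om)$ is denoted by $\|\cdot\|_p$.}

\medskip

Being \emph{finitely connected at the boundary} means that for every
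$x\in\partial\Om$ and $r>0$, some open set $G$ with $x\in G\subset B(x,r)$
meets $\Om$ in finitely many components. The \emph{Mazurkiewicz distance}
$d_M(x,y)$ is the infimum of the diameters of the connected subsets of $\Om$
containing $x$ and $y$. We let $\clOmm$ be the completion of
$\Omm=(\Om,d_M)$ and put $\bdym\Om=\clOmm\setm\Om$. Limits at points of
$\bdym\Om$ are always taken in $\clOmm$.

All that we need to know about $\clOmm$ is contained in the next lemma. Its
second part is the easy half of a theorem of Karmazin; see \cite{BBStop}.

\begin{lem}\label{lem-top}
The metrics $d$ and $d_M$ give the same topology on $\Om$, and $\clOmm$ is
compact.
\end{lem}

\begin{proof}
We have $d\le d_M$, and a connected subset of $\Om$ has the same diameter in
both metrics. The first claim thus follows from the local connectedness of
$X$. Given $r>0$, the compact set $\overline{\Om}$ is covered by finitely many
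open sets of diameter at most $r$, each meeting $\Om$ in finitely many
components. These components cover $\Om$ and have $d_M$-diameter at most $r$.
So $\Omm$ is totally bounded, and its completion is compact.
\end{proof}

The following notions were introduced in \cite{BBSdir}.

\begin{deff}
For $E\subset\clOmm$, the capacity $\bCp(E;\Omm)$ is the infimum of
$\|\eta\|_{\Np(\Om)}^p$ over all $\eta\in\Np(\Om)$ such that $\eta\ge1$ on
$E\cap\Om$ and $\liminf_{\Om\ni y\to x}\eta(y)\ge1$ for every
$x\in E\cap\bdym\Om$.

We call $f:\clOmm\to\eR$ \emph{$\bCp(\,\cdot\,;\Omm)$-quasicontinuous} if
there are open sets $U\subset\clOmm$, with $\bCp(U;\Omm)$ arbitrarily small,
such that the restriction of $f$ to $\clOmm\setm U$ is finite and continuous.
\end{deff}

\section{$p$-harmonic functions and minimizing sequences}
\label{sect-harm}

\emph{In this section, $V$ is a nonempty open subset of\/ $\Om$.}

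\medskip

We say that $u\in\Np_{\rm loc}(V)$ is a \emph{minimizer} in $V$ if
\[
  \int_{\phi\ne0}g_u^p\,d\mu\le\int_{\phi\ne0}g_{u+\phi}^p\,d\mu
  \quad\text{for every }\phi\in\Np_0(V),
\]
and that it is \emph{$p$-harmonic} if it is also continuous.

\begin{thm}[{Kinnunen--Shanmugalingam~\cite{KiSh}; see also
\cite[Chapter~8]{BBbook}}]\label{thm-Harnack}
Every minimizer agrees with a $p$-harmonic function outside a set of capacity
zero, and hence a.e. There are constants $A,\sigma\ge1$ such that
\[
  \sup_{B(x,r)}u\le A\inf_{B(x,r)}u
\]
whenever $u\ge0$ is $p$-harmonic in a ball $B(x,\sigma r)\subset\Om$.
\end{thm}

\begin{deff}
Given $f\in\Np(V)$ and $\psi:V\to\eR$, let
\[
  \K_{\psi,f}(V)=\{u\in\Np(V): u-f\in\Np_0(V)\text{ and }
  u\ge\psi\text{ a.e.\ in }V\}.
\]
The \emph{solutions of the $\K_{\psi,f}(V)$-obstacle problem} are the
functions minimizing $\int_V g_u^p\,d\mu$ in this class. The continuous
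solution for $\psi\equiv-\infty$ is denoted by $H_Vf$. We omit $V$ from the
notation when $V=\Om$.
\end{deff}

\begin{deff}\label{def-super}
A lower semicontinuous function $v:V\to(-\infty,\infty]$, which is finite
somewhere in each component of $V$, is \emph{superharmonic} if the following
holds: whenever $G\Subset V$ is nonempty and open, $\phi\in\Lip(X)$ and
$\phi\le v$ on $\partial G$, we have $H_G\phi\le v$ in $G$.
\end{deff}

\begin{thm}[{Kinnunen--Martio~\cite[Theorem~3.2 and Sections~5 and~7]{KiMa}}]
\label{thm-obst}
If $\K_{\psi,f}(V)$ is nonempty, then the obstacle problem has a solution, and
any two solutions agree a.e. One of the solutions is \emph{regularized}, i.e.
\begin{equation}\label{eq-reg}
  v(x)=\lim_{r\to0}\essinf_{B(x,r)}v\quad\text{for every }x\in V,
\end{equation}
and this solution is superharmonic.
\end{thm}

These two theorems show that $H_Vf$ exists and is unique. In particular,
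$H_V(c-f)=c-H_Vf$ for $c\in\R$.

The next lemma takes the place of the convergence theorems.

\begin{lem}\label{lem-key}
Let $f\in\Np(\Om)$. If $u_j-f\in\Np_0(\Om)$ for $j=1,2,\ldots$, and
$\limsup_{j\to\infty}\|g_{u_j}\|_p\le\|g_{Hf}\|_p$, then
\[
  \liminf_{j\to\infty}u_j\le Hf\quad\text{a.e.\ in }\Om.
\]
\end{lem}

\begin{proof}
Fix $k$ and let $\psi=\inf_{j\ge k}u_j$. Then $u_j\in\K_{\psi,f}$ for all
$j\ge k$. Thus the $\K_{\psi,f}$-obstacle problem has a solution $w$, and
\[
  \|g_w\|_p\le\inf_{j\ge k}\|g_{u_j}\|_p\le\|g_{Hf}\|_p.
\]
So $w$ also solves the $\K_{-\infty,f}$-obstacle problem. By uniqueness,
$Hf=w\ge\inf_{j\ge k}u_j$ a.e. Now let $k\to\infty$.
\end{proof}

\section{Perron solutions and resolutivity}
\label{sect-Perron}

\begin{deff}
For $f:\bdym\Om\to\eR$, the class $\UU_f$ consists of those superharmonic
functions $v$ in $\Om$ which are bounded from below and satisfy
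\[
  \liminf_{\Om\ni y\to x}v(y)\ge f(x)\quad\text{for every }x\in\bdym\Om.
\]
The \emph{upper} and \emph{lower Perron solutions} with respect to $\Omm$ are
\[
  \uP f=\inf_{v\in\UU_f}v\quad\text{and}\quad\lP f=-\uP(-f).
\]
When they coincide, $f$ is \emph{resolutive} with respect to $\Omm$, and we
write $P_{\Omm}f$ for both.
\end{deff}

We begin with the usual comparison of the two solutions. The argument is
standard, cf.\ \cite[Theorem~7.2]{KiMa} and \cite[Proposition~7.2]{BBSdir},
and is included for completeness.

\begin{prop}\label{prop-comp}
For every $f:\bdym\Om\to\eR$ we have $\lP f\le\uP f$.
\end{prop}

\begin{proof}
Let $v\in\UU_f$, $-w\in\UU_{-f}$ and $\eps>0$. It suffices to show that
$w\le v+\eps$. The function $w-v$ is upper semicontinuous. As $w$ and $-v$ are
bounded from above, its upper limit at each $x\in\bdym\Om$ is at most $0$,
even if $f(x)=\pm\infty$. Hence $K=\{y\in\Om:w(y)-v(y)\ge\eps\}$ is closed in
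$\clOmm$, and is a compact subset of $\Om$ by Lemma~\ref{lem-top}. Choose a
nonempty open set $G$ with $K\subset G\Subset\Om$.

By semicontinuity, each point of $\partial G$ has a neighbourhood in which
$w-\eps<c<v$ for some real constant $c$. Gluing finitely many such constants
with a Lipschitz partition of unity, we obtain $\phi\in\Lip(X)$ with
$w-\eps\le\phi\le v$ on $\partial G$. Definition~\ref{def-super}, applied to
$v$ and to $-w$, gives $w-\eps\le H_G\phi\le v$ in $G$. In $\Om\setm G$ we
have $w\le v+\eps$ because $K\subset G$.
\end{proof}

We now come to the resolutivity theorem.

\begin{thm}[{Bj\"orn--Bj\"orn--Shanmugalingam~\cite[Theorem~7.4]{BBSdir}}]
\label{thm-main}
Suppose that $f:\clOmm\to\eR$ is $\bCp(\,\cdot\,;\Omm)$-quasicontinuous and
that $f|_\Om\in\Np(\Om)$. Then
\[
  \lP f=\uP f=Hf\quad\text{everywhere in }\Om,
\]
i.e.\ $f$ is resolutive with respect to\/ $\Omm$, with $P_{\Omm}f=Hf$.
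\end{thm}

The following lemma supplies the majorants. The series $\eta$ in its proof is
a variant of the one in \cite[Lemma~5.3]{BBS2}.

\begin{lem}\label{lem-maj}
Let $f$ be as in Theorem~\ref{thm-main} and let $B\Subset\Om$ be a ball. Then
there are $v_j\in\UU_f$, $j=1,2,\ldots$, which are $p$-harmonic in $B$ and
satisfy
\begin{equation}\label{eq-liminf}
  \liminf_{j\to\infty}v_j\le Hf\quad\text{a.e.\ in }\Om.
\end{equation}
In particular, $\uP f\le Hf$ a.e.\ in $\Om$.
\end{lem}

\begin{proof}
By quasicontinuity, there are open sets $U_k\subset\clOmm$ and nonnegative
functions $\eta_k\in\Np(\Om)$ such that $f|_{\clOmm\setm U_k}$ is continuous,
$\eta_k\ge1$ on $U_k\cap\Om$ and $\|\eta_k\|_{\Np(\Om)}<2^{-k}$. The series
$\eta=\sum_{k=1}^\infty k\eta_k$ converges in $\Np(\Om)$, and $\eta\ge k$
a.e.\ in $U_k\cap\Om$. Put
\[
  h_j=\max\{-j-f,0\}+\frac{\eta}{j},
  \quad\text{so that}\quad
  f+h_j=\max\{f,-j\}+\frac{\eta}{j}\quad\text{a.e.\ in }\Om.
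\]
Then $h_j\to0$ a.e. Since $g_{h_j}\le g_f\chi_{\{f<-j\}}+g_\eta/j$ a.e., also
$\|g_{h_j}\|_p\to0$.

By Theorem~\ref{thm-dense}, there are Lipschitz functions $\phi_j$ with
compact support in $\Om$ such that $f+\phi_j\to Hf$ in $\Np(\Om)$. Let
\[
  f_j=f+\phi_j+h_j
  \quad\text{and}\quad
  \psi_j=\begin{cases}
     f_j&\text{in }\Om\setm B,\\
     -\infty&\text{in }B.
  \end{cases}
\]
As $f_j\in\K_{\psi_j,f_j}$, the $\K_{\psi_j,f_j}$-obstacle problem has a
regularized solution $v_j$, which is superharmonic in $\Om$. There is no
obstacle in $B$, so $v_j$ is a minimizer there. By Theorem~\ref{thm-Harnack}
and \eqref{eq-reg}, it is $p$-harmonic in $B$.

The functions $u_j=v_j-h_j$ satisfy $u_j-f=(v_j-f_j)+\phi_j\in\Np_0(\Om)$.
Since $\|g_{v_j}\|_p\le\|g_{f_j}\|_p$, we also have
\[
  \|g_{u_j}\|_p\le\|g_{f_j}\|_p+\|g_{h_j}\|_p
  \le\|g_{f+\phi_j}\|_p+2\|g_{h_j}\|_p\to\|g_{Hf}\|_p.
\]
Lemma~\ref{lem-key} now yields \eqref{eq-liminf}, because $h_j\to0$ a.e.

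It remains to check that $v_j\in\UU_f$ for each fixed $j$. The set
$K=\overline{B}\cup\supp\phi_j$ is a compact subset of $\Om$, and
\begin{equation}\label{eq-lower}
  v_j\ge\max\{f,-j\}+\frac{\eta}{j}\quad\text{a.e.\ in }\Om\setm K.
\end{equation}
By \eqref{eq-reg}, $v_j\ge-j$ everywhere in $\Om\setm K$. On $K$ it is bounded
from below by lower semicontinuity.

Let $x\in\bdym\Om$ and let $t<f(x)$ be real; there is nothing to check if
$f(x)=-\infty$. Choose $k$ so large that $k/j-j>t$. The set
\[
  W=U_k\cup\{y\in\clOmm:f(y)>t\}
\]
contains $x$, and it is open since $f$ is continuous on the closed set
$\clOmm\setm U_k$. By \eqref{eq-lower}, $v_j\ge t$ a.e.\ in the open set
$(W\cap\Om)\setm K$, and by \eqref{eq-reg} this holds at all of its points.
As $W\setm K$ is a neighbourhood of $x$ in $\clOmm$, we get
$\liminf_{\Om\ni y\to x}v_j(y)\ge t$. Letting $t$ increase to $f(x)$ shows
that $v_j\in\UU_f$.
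\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Fix $x\in\Om$ and a ball $B\Subset\Om$ centred at $x$, and take $v_j$ from
Lemma~\ref{lem-maj}. The same lemma applied to $-f$, together with
Proposition~\ref{prop-comp}, gives
\[
  Hf\le\lP f\le\uP f\le v_j\quad\text{a.e.\ in }\Om.
\]
By continuity, $Hf\le v_j$ everywhere in $B$.

Let $\eps>0$ and $m=Hf(x)-\eps$. Choose $r>0$ so that $B(x,\sigma r)\subset B$
and $m<Hf<m+2\eps$ in $B(x,\sigma r)$. Then each $v_j-m$ is positive and
$p$-harmonic in $B(x,\sigma r)$. Pick a point $y\in B(x,r)$ at which
\eqref{eq-liminf} holds. By Harnack's inequality (Theorem~\ref{thm-Harnack}),
\[
  \uP f(x)-m\le\inf_j\,(v_j(x)-m)\le A\inf_j\,(v_j(y)-m)
  \le A(Hf(y)-m)\le2A\eps.
\]
Since $A$ is independent of $\eps$, it follows that $\uP f(x)\le Hf(x)$. This
holds for every $x\in\Om$, and also with $-f$ in place of $f$. Using
Proposition~\ref{prop-comp} once more, we conclude that
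\[
  Hf\le\lP f\le\uP f\le Hf\quad\text{everywhere in }\Om.\qedhere
\]
\end{proof}

\begin{remark}
The Mazurkiewicz distance and the connectedness assumptions on $\Om$ entered
only through Lemma~\ref{lem-top}. The proof therefore applies unchanged to any
nonempty bounded open set $\Om$ with $C_p(X\setm\Om)>0$, if $\clOmm$ is
replaced by $\overline{\Om}$ or by any other Hausdorff compactification of
$\Om$. For the known results in these settings, see
\cite[Section~9]{BBSdir} and \cite{BBSj}.
\end{remark}

\end{document}
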